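\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Koszul rings of $2\times e$ matrices]{Quadratic Gr\"obner bases and Koszul rings of $2\times e$ matrices of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13C40, 13P10}
\keywords{Koszul algebra, Gr\"obner basis, determinantal ring, Kronecker-Weierstrass normal form}

\begin{document}

\begin{abstract}
Nguyen, Thieu and Vu showed that the $2$-minors of a $2\times e$ matrix of linear forms define a Koszul algebra exactly when no nilpotent block of its Kronecker-Weierstrass normal form is more than twice as long as some scroll block. We give a short proof, valid in every characteristic. It shows in addition that each of these Koszul algebras is defined by a Gr\"obner basis of quadrics.
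\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. A standard graded $k$-algebra $R$ is \emph{Koszul} if $\Tor^R_i(k,k)_j=0$ for $i\ne j$. It is \emph{G-quadratic} if its defining ideal has a Gr\"obner basis of quadrics for some choice of coordinates and term order. The survey \cite{CNR} discusses both notions.

We consider the rings $R=S/I_2(X)$, where $X$ is a $2\times e$ matrix of linear forms in a polynomial ring $S$ over $k$. They include the rational normal scrolls and all their linear sections. Such a matrix can be split into nilpotent, scroll and Jordan blocks (Section \ref{background}). This decomposition underlies the work on Hilbert series, resolutions and Gr\"obner bases in \cite{Ch}, \cite{Ca} and \cite{ZZ}. Our aim is a short proof of the following result.

\begin{thm}\label{main}
Let $X$ be a $2\times e$ matrix of linear forms in $S$, and let $R=S/I_2(X)$. In any Kronecker-Weierstrass normal form of $X$, let $m$ be the largest length of a nilpotent block ($m=0$ if there is none) and $n$ the smallest length of a scroll block ($n=\infty$ if there is none). The following are equivalent:
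\begin{enumerate}
\item $m\le 2n$;
\item $R$ is G-quadratic;
\item $R$ is Koszul;
\item $\Tor^R_3(k,k)_j=0$ for all $j>3$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (iii) in characteristic $0$ is the main theorem of Nguyen, Thieu and Vu \cite[Theorem 1.1]{NTV}, and (iv) is implicit in their proof. For sufficiency they construct a Koszul filtration out of four families of ideals. They compute its colon ideals case by case, with the help of the Hilbert series from \cite{Ch} and a Gr\"obner basis from \cite{ZZ}. For necessity they pass to an algebra retract and detect a multigraded Betti number by the simplicial formula of \cite{HRW}. To our knowledge, the implication (i)$\Rightarrow$(ii) is new.

The proof given here uses none of those tools. If $m\le 2n$, we choose a term order for which every cubic monomial containing a variable of a nilpotent block is divisible by a quadratic leading term. A single substitution then deals with the scroll and Jordan blocks together. If $m>2n$, we replace one zero entry of $X$ by a new variable $w$. Koszulness of $R$ would force the annihilator of $w$ to be generated in degrees at most $2$, and a similar substitution shows that it is not. Apart from the normal form, we need only the three standard facts listed in Section \ref{facts}.

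Several ideas have earlier sources. For matrices without nilpotent blocks, a quadratic reverse lexicographic Gr\"obner basis is due to Rahim and Rashid Zaare-Nahandi \cite[Proposition 3.1]{ZZ}; see \cite[Lemma 2.2]{KPU} for scrolls. Our argument reproves the existence of such a basis. The filtration of \cite{NTV} already singles out one variable in each nilpotent block, and the vanishing products in the proof of Lemma \ref{quadrics} also appear there. So does the idea of viewing a nilpotent block as a scroll block with its ends set to zero. Lemma \ref{annihilator} is a low-degree variant of an argument of Avramov, Conca and Iyengar \cite[Proposition 1.4]{ACI}.

As an application we recover Conca's conjecture on coordinate sections of scrolls, proved in \cite[Theorem 1.2(ii)]{NTV}, in a stronger form.

\begin{cor}\label{sections}
Let $A$ be the coordinate ring of the rational normal scroll of type $(n_1,\dots,n_d)$, where $1\le n_1\le\dots\le n_d$. If $n_d\le 2n_1$, then $A/(Y)$ is G-quadratic for every set $Y$ of natural coordinates. If $n_d>2n_1$, then $A/(Y)$ is not Koszul for some such $Y$.
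\end{cor}

Section \ref{background} fixes the normal form and the notation. The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i) are proved in Sections \ref{sufficient} and \ref{necessary}, and the corollary in Section \ref{application}.

\section{Background}\label{background}

\subsection{Kronecker-Weierstrass normal forms}
Invertible row and column operations over $k$ and linear changes of variables do not change $R$ up to isomorphism. By the Kronecker-Weierstrass theorem (\cite[Chapter XII]{Ga}; see also \cite[Proposition 3.1]{RS}), they bring $X$ to a concatenation of blocks in disjoint sets of variables. A block of \emph{length} $\ell\ge1$ has one of three forms:
\begin{align*}
&\text{nilpotent:}&&
\begin{pmatrix}x_0&x_1&\cdots&x_{\ell-1}\\ x_1&x_2&\cdots&x_\ell\end{pmatrix},
\quad\text{where } x_0=x_\ell=0;\\
&\text{scroll:}&&
\begin{pmatrix}y_0&y_1&\cdots&y_{\ell-1}\\ y_1&y_2&\cdots&y_\ell\end{pmatrix};\\
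&\text{Jordan:}&&
\begin{pmatrix}z_1&\cdots&z_{\ell-1}&z_\ell\\ z_2+\lambda z_1&\cdots&z_\ell+\lambda z_{\ell-1}&\lambda z_\ell\end{pmatrix},
\quad\text{where }\lambda\in k.
\end{align*}
The lengths of the nilpotent and scroll blocks are invariants of $X$. From now on $X$ is in normal form.

We rewrite the Jordan blocks so that they resemble scroll blocks. Let $d$ be the number of scroll blocks, and let $Z$ be the span of the variables of all Jordan blocks. The first row of the Jordan part of $X$ is a basis of $Z$, and the second row is its image under an endomorphism of $Z$. Let a variable $t$ act on $Z$ by this endomorphism. The invariant factor decomposition gives
\[
Z\cong k[t]/(f_{d+1})\oplus\dots\oplus k[t]/(f_r),
\]
where $f_a$ is monic of degree $n_a\ge1$ and $f_{a+1}$ divides $f_a$. Let $y_{a,j}\in Z$ correspond to $t^j$ in the summand $k[t]/(f_a)$. The forms $y_{a,j}$ with $0\le j<n_a$ are a basis of $Z$. Take them as new variables, and use column operations to make them the first row of the Jordan part.

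Now $X$ consists of its nilpotent blocks and of the blocks
\begin{equation}\label{blocks}
\begin{pmatrix}y_{a,0}&y_{a,1}&\cdots&y_{a,n_a-1}\\ y_{a,1}&y_{a,2}&\cdots&y_{a,n_a}\end{pmatrix},
\qquad 1\le a\le r.
\end{equation}
For $a\le d$ these are the scroll blocks, and we put $f_a=0$. For $a>d$ we call them \emph{companion blocks}. In a companion block the last entry $y_{a,n_a}$ is not a variable. It is the linear form $-\sum_{j<n_a}c_jy_{a,j}$, where $f_a=t^{n_a}+\sum_{j<n_a}c_jt^j$. Note that
\begin{equation}\label{divides}
f_b \text{ divides } f_a \quad\text{whenever } 1\le a\le b\le r.
\end{equation}

\subsection{Gr\"obner bases and Koszul algebras}\label{facts}
An algebra is \emph{quadratic} if it is the quotient of a standard graded polynomial ring by an ideal generated by quadrics. We use the following standard facts.

\begin{itemize}
\item[(F1)] Let $I\subseteq S$ be a homogeneous ideal with initial ideal $\ini(I)$. The monomials outside $\ini(I)$ form a basis of $S/I$. If $\ini(I)$ is generated by quadrics, then $S/I$ is Koszul; see \cite{CNR}.
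\item[(F2)] If $T$ is quadratic, then $\Tor^T_2(k,k)$ is concentrated in degree $2$; see \cite[Chapter 1, \S5]{PP}.
\item[(F3)] A surjection $T\to R$ of standard graded algebras gives a first quadrant spectral sequence
\[
E^2_{p,q}=\Tor^R_p(k,k)\otimes_k\Tor^T_q(k,R)\ \Longrightarrow\ \Tor^T_{p+q}(k,k).
\]
Its differentials $E^s_{p,q}\to E^s_{p-s,q+s-1}$ preserve the internal degree; see \cite[Chapter XVI, \S5]{CE} or \cite[1.1]{ACI}.
\end{itemize}

\section{The sufficient condition}\label{sufficient}

In this section we assume $m\le 2n$. We put $I=I_2(X)$ and write $\equiv$ for congruence modulo $I$. Adjoining variables preserves Gr\"obner bases, so we may assume that every variable of $S$ occurs in $X$.

\begin{thm}\label{groebner}
If $m\le 2n$, then $\ini(I)$ is generated by quadrics for the term order of Construction \ref{order}.
\end{thm}

A small case explains the choice of order.

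\begin{ex}
Let $m=4$, $n=2$ and
\[
X=\left(\begin{array}{cccc|cc}0&x_1&x_2&x_3&y_0&y_1\\ x_1&x_2&x_3&0&y_1&y_2\end{array}\right).
\]
The only products $x_iy_j$ outside $I$ are $x_1y_2\equiv x_2y_1\equiv x_3y_0$, and only the smallest of them lies outside $\ini(I)$. If the smallest is $x_1y_2$, then $x_1y_2^2\in I$ is a cubic minimal generator of $\ini(I)$. If the smallest is $x_2y_1$ and $y_1^2\in\ini(I)$, then every cubic monomial involving some $x_i$ is divisible by a quadratic monomial of $\ini(I)$.
\end{ex}

\begin{constr}\label{order}
Order the variables so that:
\begin{itemize}
\item the variables of the nilpotent blocks are smaller than all the variables $y_{a,j}$;
\item in each nilpotent block of length greater than $n$, the smallest variable is $x_n$;
\item $y_{a,i}<y_{b,j}$ if $a<b$, or if $a=b$ and $i<j$.
\end{itemize}
Use the induced degree reverse lexicographic order on $S$.
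\end{constr}

If $p,v,v'$ are variables with $p<v$ and $p<v'$, then every quadratic monomial divisible by $p$ is smaller than $vv'$. Hence, for any linear form $L$,
\begin{equation}\label{revlex}
vv'\equiv pL,\quad p<v,\quad p<v'\qquad\Longrightarrow\qquad vv'\in\ini(I).
\end{equation}

\begin{lem}\label{quadrics}
The following statements hold.
\begin{enumerate}
\item If $y_{a,i}\le y_{b,j}$ are variables with $i>0$ and $j<n_b$, then $y_{a,i}y_{b,j}\in\ini(I)$.
\item Let $x$ be a variable of a nilpotent block and $v$ any variable. If $xv\notin\ini(I)$, then $v=y_{a,j}$ with $0<j<n_a$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{For (i)}: a $2$-minor gives $y_{a,i}y_{b,j}\equiv y_{a,i-1}y_{b,j+1}$, and \eqref{revlex} applies with $p=y_{a,i-1}$.

\textbf{For (ii)}: let $x_0,\dots,x_\ell$ be the entries of the block containing $x$, so that $x_0=x_\ell=0$ and $\ell\le 2n$.

Let $W$ be the span of the variables of all nilpotent and companion blocks. Each such variable $z$ is the top entry of a column whose bottom entry $z'$ lies in $W$. Thus $x_{i+1}z\equiv x_iz'$ for $0\le i<\ell$. Starting from $x_0=0$, induction gives $x_iW\subseteq I$ for all $i$. So $v$ belongs to a scroll block, say the $a$th one, and $n_a\ge n$.

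For this block the minors give
\[
x_{i+1}y_{a,j}\equiv x_iy_{a,j+1}\qquad(0\le i<\ell,\ 0\le j<n_a).
\]
So for $0\le i\le \ell$ and $0\le j\le n_a$, the class of $x_iy_{a,j}$ depends only on $h=i+j$. It is the class of $x_0y_{a,h}=0$ if $h\le n_a$, and that of $x_\ell y_{a,h-\ell}=0$ if $h\ge\ell$.

Now write $xv=x_iy_{a,j}$ and $h=i+j$. Since $xv\notin I$, we have
\[
n\le n_a<h<\ell\le 2n.
\]
Therefore $x_n$ is a variable of the nilpotent block, $0<h-n<n\le n_a$, and $x_iy_{a,j}\equiv x_ny_{a,h-n}$. If $i\ne n$, then \eqref{revlex} with $p=x_n$ gives $xv\in\ini(I)$, contrary to assumption. Hence $i=n$, and $j=h-n$ lies strictly between $0$ and $n_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groebner}]
Call a monomial \emph{reduced} if no quadratic monomial of $\ini(I)$ divides it. It suffices to show that the reduced monomials of each degree $q\ge3$ are linearly independent modulo $I$. Indeed, they include the monomials of degree $q$ outside $\ini(I)$, which form a basis of $R_q$. Independence then leaves no reduced monomial of degree $q$ inside $\ini(I)$.

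\textbf{Step 1}: the shape of a reduced monomial $\mu$ of degree $q\ge3$.

Suppose that a variable $x$ of a nilpotent block divides $\mu$. By Lemma \ref{quadrics}(ii), each of the $q-1\ge2$ factors of $\mu/x$ has the form $y_{a,j}$ with $0<j<n_a$. By Lemma \ref{quadrics}(i), the product of two of them lies in $\ini(I)$. This is a contradiction, so
\[
\mu=y_{a_1,j_1}\cdots y_{a_q,j_q},\qquad y_{a_1,j_1}\le\dots\le y_{a_q,j_q}.
\]
Put $h=j_1+\dots+j_q$. If $j_q<n_{a_q}$, then Lemma \ref{quadrics}(i) forces $j_1=\dots=j_{q-1}=0$, so $h=j_q$. This has two consequences.
\begin{itemize}
\item[(a)] If $a_q>d$, then $h<\deg f_{a_q}$. Indeed, every variable $y_{a,j}$ of a companion block has $j<n_a=\deg f_a$.
\item[(b)] The monomial $\mu$ is determined by $a_1,\dots,a_q$ and $h$. Indeed, $j_q=\min\{h,n_{a_q}\}$. The same reasoning applied to the reduced monomial $\mu/y_{a_q,j_q}$ determines $j_{q-1}$, and so on.
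\end{itemize}

\textbf{Step 2}: linear independence.

Consider the ring
\[
B=k[t,u_1,\dots,u_r]/(f_1u_1,\dots,f_ru_r).
\]
Define $\varphi\colon S\to B$ by sending each variable $y_{a,j}$ to $t^ju_a$ and each variable of a nilpotent block to $0$. Since $f_au_a=0$, the formula $\varphi(y_{a,n_a})=t^{n_a}u_a$ holds for companion blocks too. Thus the second row of $\varphi(X)$ is $t$ times the first, and $\varphi(I)=0$.

The ring $B$ is graded by the monomials in $u_1,\dots,u_r$. For $a_1\le\dots\le a_q$, the component of $u_{a_1}\cdots u_{a_q}$ is
\[
k[t]/(f_{a_1},\dots,f_{a_q})=k[t]/(f_{a_q}),
\]
by \eqref{divides}. So the elements $t^hu_{a_1}\cdots u_{a_q}$, where $h\ge0$ is arbitrary if $a_q\le d$ and $h<\deg f_{a_q}$ if $a_q>d$, are linearly independent. By (a), $\varphi(\mu)=t^hu_{a_1}\cdots u_{a_q}$ is one of these elements. By (b), different reduced monomials of degree $q$ give different ones. Hence these monomials are linearly independent modulo $I$.
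\end{proof}

\section{The necessary condition}\label{necessary}

We begin with a general observation.

\begin{lem}\label{annihilator}
Let $T$ be a quadratic algebra, $w\in T$ a nonzero linear form, and $R=T/(w)$. If $\Tor^R_3(k,k)_j=0$ for all $j>3$, then the ideal $0:_Tw$ is generated in degrees at most $2$.
\end{lem}

\begin{proof}
The exact sequence
\[
0\to(0:_Tw)(-1)\to T(-1)\xrightarrow{\ w\ }T\to R\to0
\]
gives $\Tor^T_1(k,R)=k(-1)$ and $\Tor^T_2(k,R)=k\otimes_T(0:_Tw)(-1)$. So we must show that $\Tor^T_2(k,R)$ vanishes in degrees $j>3$.

This space is the term $E^2_{0,2}$ of the spectral sequence (F3). No nonzero differential leaves the position $(0,2)$. The differentials entering it start from
\[
E^2_{2,1}=\Tor^R_2(k,k)(-1)\qquad\text{and}\qquad E^3_{3,0}\subseteq\Tor^R_3(k,k).
\]
Both spaces vanish in degrees $j>3$: the first by (F2), as $R$ is quadratic, and the second by hypothesis. For such $j$ we obtain
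\[
(E^2_{0,2})_j=(E^\infty_{0,2})_j\subseteq\Tor^T_2(k,k)_j=0,
\]
using (F2) for $T$.
\end{proof}

\begin{thm}\label{nonKoszul}
If $m>2n$, then $\Tor^R_3(k,k)_j\ne0$ for some $j>3$.
\end{thm}

\begin{proof}
Choose a nilpotent block of length $m$ and a scroll block of length $n$. Let $X'$ be obtained from $X$ by replacing the upper left zero of this nilpotent block by a new variable $w$. The two blocks become
\[
\left(\begin{array}{cccc|ccc}x_0&x_1&\cdots&x_{m-1}&y_0&\cdots&y_{n-1}\\ x_1&x_2&\cdots&x_m&y_1&\cdots&y_n\end{array}\right),
\qquad x_0=w,\quad x_m=0.
\]
The algebra $T=S[w]/I_2(X')$ is quadratic, $w\ne0$ in $T$, and $T/(w)=R$. By Lemma \ref{annihilator}, it is enough to show that $0:_Tw$ is not generated in degrees at most $2$.

In $T$ we have $x_iy_n=x_{i+1}y_{n-1}$ for $0\le i<m$. Hence $wy_n^m=x_my_{n-1}^m=0$, that is,
\[
y_n^m\in 0:_Tw.
\]

Next, send $x_i$ to $t^iu$, $y_j$ to $t^j$, and all other variables to $0$ in the ring $k[t,u]/(t^mu)$. This is consistent with $x_m=0$, and it makes the second row of $X'$ equal to $t$ times the first. So it defines a homomorphism
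\[
\varphi\colon T\to k[t,u]/(t^mu),\qquad \varphi(w)=u.
\]
Let $\psi\colon T\to k[t]$ be $\varphi$ followed by setting $u=0$.

Let $g\in0:_Tw$ be a form of degree at most $2$. Then $\varphi(g)u=0$, so $t^m$ divides $\varphi(g)$ and hence $\psi(g)$. But $\psi(g)$ has degree at most $2n<m$, so $\psi(g)=0$. Thus all such forms $g$ lie in the ideal $\ker\psi$. Since $\psi(y_n^m)=t^{mn}\ne0$, they do not generate $0:_Tw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{groebner} gives (i)$\Rightarrow$(ii), and (F1) gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) holds by definition, and Theorem \ref{nonKoszul} gives (iv)$\Rightarrow$(i).
\end{proof}

\section{An application to linear sections of rational normal scrolls}\label{application}

The ring $A$ of Corollary \ref{sections} is defined by the $2$-minors of a concatenation of scroll blocks of lengths $n_1,\dots,n_d$. Its \emph{natural coordinates} are the variables of these blocks.

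\begin{proof}[Proof of Corollary \ref{sections}]
Set the variables of $Y$ equal to zero. A block that does not meet $Y$ remains a scroll block, of length at least $n_1$. A block $y_0,\dots,y_\ell$ that meets $Y$ falls into pieces in disjoint sets of variables, cut at the indices $j$ with $y_j\in Y$. The columns between two consecutive cuts form a nilpotent block of length at most $\ell\le n_d$.

The two end pieces, when nonempty, contribute only Jordan blocks. Indeed, after adding the second row to the first, the first row of such a piece is a basis of the span of its variables. This row operation does not change the type or length of the nilpotent and scroll blocks.

So the matrix defining $A/(Y)$ has $m\le n_d$ and $n\ge n_1$. If $n_d\le 2n_1$, then $A/(Y)$ is G-quadratic by Theorem \ref{main}.

If $n_d>2n_1$, let $Y$ consist of the first and last variables of the last block. Then $m=n_d$ and $n=n_1$, so $A/(Y)$ is not Koszul by the same theorem.
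\end{proof}

\end{document}
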